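\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Zon}{\mathcal{Z}}
\newcommand{\Vrt}{\operatorname{Vert}}

\begin{document}

\title{Chord separation and zonotopal tilings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place the numbers $1,2,\dots,n$ around a circle. Two sets $S,T$ of these numbers are \emph{chord separated} if some chord has $S-T$ on one side and $T-S$ on the other. Galashin proved that the maximal by inclusion chord separated collections are exactly the vertex sets of fine zonotopal tilings of the three-dimensional cyclic zonotope, and that the horizontal sections of these tilings are triangulated plabic tilings. We give a short self-contained proof. It uses neither plabic graphs nor oriented matroids. The purity theorem for weakly separated collections of $k$-element sets, on which the original proof rests, becomes a corollary.
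\end{abstract}

\maketitle

\section{Introduction}

Leclerc and Zelevinsky~\cite{LZ} introduced \emph{weak separation} of subsets of $[n]:=\{1,2,\dots,n\}$ in order to describe which quantum flag minors quasicommute. They conjectured that a weakly separated collection that is maximal \emph{by inclusion} must be maximal \emph{by size}. This \emph{purity conjecture} was settled by Danilov, Karzanov and Koshevoy~\cite{DKK10} and by Oh, Postnikov and Speyer~\cite{OPS}. The latter proof relies on Postnikov's theory of plabic graphs~\cite{Postnikov}, and attaches to every maximal collection of $k$-element sets a subdivision of a polygon, called its \emph{plabic tiling}.

Following Galashin~\cite{Gal}, call $S,T\subset[n]$ \emph{chord separated} unless one can find $a,c\in S-T$ and $b,d\in T-S$ such that $a,b,c,d$ are cyclically ordered. A collection of sets is chord separated if every pair of its members is. For sets of equal size, chord separation is the same as weak separation, so purity for $k$-element sets reads as follows.

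\begin{theorem}[\cite{DKK10,OPS}]\label{thm:weak}
A chord separated collection that is maximal by inclusion inside $\binom{[n]}{k}$ has $k(n-k)+1$ members.
\end{theorem}

Galashin discovered that dropping the restriction on sizes leads to three-dimensional geometry. Let $n\geq3$, and let $v_1,\dots,v_n\in\R^3$ be the vertices, in counterclockwise order, of a convex $n$-gon in the plane $z=1$. The \emph{cyclic zonotope} is the Minkowski sum
\[\Zon=\Zon(n,3):=[0,v_1]+\dots+[0,v_n].\]
A \emph{fine zonotopal tiling} $\Delta$ subdivides $\Zon$ into parallelotopes, and its vertices are labeled by a collection $\Vrt(\Delta)\subset 2^{[n]}$; see Section~\ref{sec:background}. For $\Dcal\subset2^{[n]}$, put $\Dcal_k:=\Dcal\cap\binom{[n]}{k}$. Our goal is a new proof of the following result.

\begin{theorem}[{\cite[Theorem~1.2]{Gal}}]\label{thm:main}
Let $\Dcal\subset 2^{[n]}$ be a maximal by inclusion chord separated collection, and let $0\leq k\leq n$.
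\begin{enumerate}
\item\label{it:size} We have $|\Dcal|=\binom n0+\binom n1+\binom n2+\binom n3$.
\item\label{it:level} We have $|\Dcal_k|=k(n-k)+1$. The collection $\Dcal_k$ is maximal by size among chord separated collections in $\binom{[n]}{k}$, and it defines a plabic tiling $\Sigma(\Dcal_k)$.
\item\label{it:bij} Fine zonotopal tilings $\Delta$ of $\Zon$ are in bijection with maximal by inclusion chord separated collections in $2^{[n]}$, via $\Delta\mapsto\Vrt(\Delta)$. If $\Dcal=\Vrt(\Delta)$, then the section of $\Delta$ by the plane $z=k$ is a triangulation of $\Sigma(\Dcal_k)$.
\end{enumerate}
\end{theorem}

The proof in~\cite{Gal} builds a plabic tiling at each level and then assembles the levels. It takes as input Theorem~\ref{thm:weak} and the structure theory of plabic tilings from~\cite{OPS}, a count of vertices in plabic graphs from~\cite{Postnikov}, and Ziegler's description of tilings by consistent sets~\cite{Ziegler}. The later accounts known to us, such as~\cite{GP,DKK18}, quote purity for chord separation from~\cite{Gal}.

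We need none of these inputs. View $\Dcal$ as a set of vertices of the hypercube $[0,1]^n$, and take all the faces whose vertices lie in $\Dcal$. Chord separation implies that this complex projects injectively into $\Zon$. Maximality implies that a certain graph attached to each vertex is chordal. As a result, any closed surface in the complex can be pushed upwards across cubes until it vanishes. Doing this to the boundary of $\Zon$ shows that the cubes fill $\Zon$. Counting is left until the tiling has been found, and it then gives Theorem~\ref{thm:weak} as well. The only outside facts that we use are Euler's formula and the fact that a convex set has no non-trivial connected covering space.

\begin{remark}
Several ingredients have predecessors. Lemma~\ref{lem:chordal} is a variant of~\cite[Lemma~4.8]{Gal}, without its hypothesis that a level of $\Dcal$ is maximal. We borrow from that proof the idea of restricting all sets to the vertices of a polygon, and we replace its two-stage extremal choice by a single lexicographic one. Statements close to the Claim in our proof occur in work on $ABAB$-free hypergraphs~\cite{AKP,RS}. Radon partitions are used to exclude overlapping tiles in~\cite{Gal}, and the plan of showing that an embedded complex has no holes appears, in dimension two, in~\cite{OPS}. Propositions~\ref{prop:injective} and~\ref{prop:converse} belong to the easier theory of collections that are maximal \emph{by size}, developed for all vector configurations in~\cite{GP}. Our proof of Proposition~\ref{prop:converse} exploits the familiar fact that tilings survive deformations of the vectors; see~\cite[Sections~3 and~4]{DKK19} for this fact and for a similar use of covering spaces.
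\end{remark}

Section~\ref{sec:background} fixes notation and recalls both kinds of tilings. Section~\ref{sec:sections} describes the horizontal sections of a zonotopal tiling, and Section~\ref{sec:proof} contains the proof of Theorems~\ref{thm:main} and~\ref{thm:weak}.

\section{Background}\label{sec:background}

We write $Sa$ for $S\cup\{a\}$ when $a\notin S$, and similarly $Sab$, $Sabc$. Intervals are cyclic: $[a,b]=\{a,a+1,\dots,b\}$ modulo $n$, and a round bracket excludes an endpoint. We count $\emptyset$ and $[n]$ as cyclic intervals. Note that a cyclic interval is chord separated from every set.

A subset of $[n]$ is identified with its indicator vector in $\R^n$. A vector $w\in\R^n$ \emph{alternates at} $a,b,c,d$ if these indices are cyclically ordered, $w_a,w_c>0$, and $w_b,w_d<0$. Thus two sets fail to be chord separated exactly when the difference of their indicator vectors alternates.

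\subsection{Zonotopal tilings}

Let $\pi:\R^n\to\R^3$ be the linear map sending the $i$-th basis vector $e_i$ to $v_i$, so that $\Zon=\pi([0,1]^n)$. A face of the hypercube $[0,1]^n$ is determined by its smallest vertex $S$, which we call its \emph{bottom}, and by its set of \emph{directions}, which is disjoint from $S$. Faces with two and three directions are called \emph{squares} and \emph{cubes}.

A \emph{rounding} of $x\in[0,1]^n$ is a vertex of the smallest face containing $x$. In other words, each non-integer coordinate of $x$ is replaced by $0$ or $1$, independently of the others. For a subcomplex $\Delta$ of the hypercube, let $|\Delta|$ be the union of its faces and $\Vrt(\Delta)\subset2^{[n]}$ its vertex set. All roundings of a point of $|\Delta|$ belong to $\Vrt(\Delta)$.

\begin{definition}[see~\cite{GP}]
A \emph{fine zonotopal tiling} of $\Zon$ is a subcomplex $\Delta$ of $[0,1]^n$ such that $\pi:|\Delta|\to\Zon$ is a bijection, and hence a homeomorphism.
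\end{definition}

\begin{remark}
This is the same as a face-to-face subdivision of $\Zon$ into translates of parallelotopes $[0,v_a]+[0,v_b]+[0,v_c]$, because such a subdivision has a unique lift to the hypercube. Indeed, lift a path of edges starting at $0$ by replacing each step $\pm v_i$ with $\pm e_i$. Since $\Zon$ is simply connected, the end of the lift depends only on the end of the path. A path along the edges of $\Zon$ itself shows that the top vertex lifts to $(1,\dots,1)$. Every vertex lies on an ascending path from $0$ to the top, so it lifts to a $0/1$ vector.
\end{remark}

Each facet of $\Zon$ maximizes a linear function that vanishes on two vectors $v_a,v_b$. Up to swapping $a$ and $b$, this function is positive on $v_i$ for $i\in(a,b)$ and negative on $v_i$ for $i\in(b,a)$. So the preimage of the facet in the hypercube is the square $F_{ab}$ with bottom $(a,b)$ and directions $a,b$. We call the squares $F_{ab}$, for ordered pairs $a\neq b$, the \emph{boundary squares}. Their vertices are cyclic intervals. Every point of $\partial\Zon$ has only one preimage in the hypercube, so the boundary squares form a copy of the boundary complex of $\Zon$, and they belong to every fine zonotopal tiling.

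The link between $\pi$ and chord separation is the following form of Radon's theorem.

\begin{lemma}\label{lem:radon}
Let $w\in\R^n$ be nonzero.
\begin{enumerate}
\item If $\pi(w)=0$, then $w$ alternates.
\item If $w$ alternates, then $\sum_i t_iw_iv_i=0$ for some $t_1,\dots,t_n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ does not alternate, then a line in the plane $z=1$ separates the $v_i$ with $w_i>0$ from those with $w_i<0$. This gives a linear function that is positive on $\pi(w)$, so $\pi(w)\neq0$.

If $w$ alternates at $a,b,c,d$, then the segments $[v_a,v_c]$ and $[v_b,v_d]$ cross. So the vectors $v_a,-v_b,v_c,-v_d$, which span $\R^3$, have a linear dependence with positive coefficients. Hence every vector of $\R^3$ is a combination of them with positive coefficients. Apply this to $-\sum_{i\neq a,b,c,d}w_iv_i$.
\end{proof}

\subsection{Plabic tilings}

We recall the construction of~\cite{OPS}. Let $\Ccal\subset\binom{[n]}{k}$. Sets $K$ and $L$ of sizes $k-1$ and $k+1$ determine a \emph{white clique} and a \emph{black clique},
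\[\Wcal(K):=\{S\in\Ccal\mid K\subset S\},\qquad \Bcal(L):=\{S\in\Ccal\mid S\subset L\}.\]
If a clique has at least three members, then their images under $\pi$ are the vertices of a convex polygon in the plane $z=k$. The \emph{plabic tiling} $\Sigma(\Ccal)$ consists of these polygons, their sides, and the points $\pi(S)$ for $S\in\Ccal$. We do not assume that the polygons fit together. For $\Ccal=\Dcal_k$ this will be proved in Proposition~\ref{prop:plabic}.

\section{Plabic tilings as sections of zonotopal tilings}\label{sec:sections}

In this section $\Delta$ is a fine zonotopal tiling and $\Dcal=\Vrt(\Delta)$. Let $\Delta_k$ be the section of $\pi(\Delta)$ by the plane $z=k$. For $k=0$ and $k=n$ it is a single point and both propositions below are trivial, so we assume $0<k<n$.

A cube with bottom $S$ and directions $a,b,c$ meets the plane in more than a point in only two cases. If $|S|=k-1$, we get a \emph{white triangle} with vertices $Sa,Sb,Sc$. If $|S|=k-2$, we get a \emph{black triangle} with vertices $Sbc,Sac,Sab$. Thus $\Delta_k$ is a triangulation of the polygon $\Zon\cap\{z=k\}$ with vertex set $\Dcal_k$.

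The triangulation has $n$ boundary edges, cut from the squares $F_{ab}$ with $b\equiv a+k\pmod n$. Such an edge joins $[a,b)$ to $(a,b]$, and this is its counterclockwise direction. Indeed, the linear function maximized on $\pi(F_{ab})$ increases to the right of the vector $v_b-v_a$, so the polygon lies to the left of the edge.

\begin{proposition}\label{prop:count}
We have $|\Dcal_k|=k(n-k)+1$.
\end{proposition}

\begin{proof}
Let $W_k$ and $B_k$ be the numbers of white and black triangles of $\Delta_k$. A step along an edge goes from $Ka$ to $Kb$ for some $K,a,b$. Give it weight $+1$ if $a<b$ and weight $-1$ if $a>b$. Reversing a step negates its weight.

For $a<b<c$, the counterclockwise orders around a white and a black triangle are $Sa,Sb,Sc$ and $Sbc,Sac,Sab$. So the total weight around a white triangle is $1+1-1=1$, and around a black one it is $-1-1+1=-1$. The boundary steps replace $a$ by $a+k$ modulo $n$, so $n-k$ of them have weight $+1$ and $k$ have weight $-1$. Summing over all triangles, the interior edges cancel and we get
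\[W_k-B_k=n-2k.\]
Also $B_1=0$, and $B_k=W_{k-1}$ for $k\geq2$, since both count the cubes whose bottom has size $k-2$. By induction, $W_k=k(n-k-1)$ and $B_k=(k-1)(n-k)$. Euler's formula for a triangulation with $n$ boundary edges says that $W_k+B_k=2|\Dcal_k|-n-2$, and the result follows.
\end{proof}

\begin{example}
Let $n=4$, and let $\Dcal$ consist of the $14$ cyclic intervals and the set $13$. Then $\Delta_2$ is a quadrilateral with corners $12,23,34,14$ and one interior vertex $13$. Its white triangles are $\{12,13,14\}$ and $\{13,23,34\}$, and its black triangles are $\{12,13,23\}$ and $\{13,14,34\}$.
\end{example}

\begin{proposition}\label{prop:plabic}
Suppose that $\Dcal$ is chord separated. Then $\Sigma(\Dcal_k)$ is a polygonal subdivision of $\Zon\cap\{z=k\}$, and $\Delta_k$ is a triangulation of $\Sigma(\Dcal_k)$ with the same vertices.
\end{proposition}

\begin{proof}
The vertices of a triangle of $\Delta_k$ lie in exactly one clique. So it suffices to show that the polygon of each clique is a union of cells of $\Delta_k$ whose vertices are in that clique. Passing to complements of all sets exchanges the two colors, so we may take a white clique $\Wcal(K)=\{Ka\mid a\in A\}$ with $|A|\geq3$.

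Let $x\in[0,1]^n$ be a convex combination of its members, and let $y\in|\Delta|$ satisfy $\pi(y)=\pi(x)$. Suppose that $y_e<1$ for some $e\in K$. Then $x_e>y_e$. By Lemma~\ref{lem:radon}, the nonzero entries of $x-y$, read cyclically, form at least four blocks of constant sign. Hence $x-y$ alternates at $e,b,c,d$ for some $b,c,d$. Round $y$ to a set $T\in\Dcal$ with $b,d\in T$ and $e,c\notin T$. Since $x_b,x_d<1$ and $x_c>0$, we have $b,d\notin K$ and $c\in K\cup A$. Choose $a\in A-\{b,d\}$, taking $a=c$ if $c\in A$. Then $e,c\in Ka-T$ and $b,d\in T-Ka$, which is impossible.

So $y_e=1$ for all $e\in K$, and the remaining coordinates of $y$ sum to $1$. Thus either $y$ is a vertex $Ka$, or the smallest face containing $y$ has bottom $K$. In both cases $\pi(x)=\pi(y)$ lies in a cell of $\Delta_k$ with all vertices in $\Wcal(K)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

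For $\Dcal\subset2^{[n]}$, let $\Delta(\Dcal)$ be the complex formed by those faces of the hypercube all of whose vertices are in $\Dcal$. The theorem will follow from three statements.

\begin{proposition}\label{prop:injective}
If $\Dcal$ is chord separated, then $\pi$ is injective on $|\Delta(\Dcal)|$.
\end{proposition}

\begin{proposition}\label{prop:surjective}
If $\Dcal\subset2^{[n]}$ is a maximal by inclusion chord separated collection, then $\pi$ maps $|\Delta(\Dcal)|$ onto $\Zon$.
\end{proposition}

\begin{proposition}\label{prop:converse}
If $\Delta$ is a fine zonotopal tiling, then $\Vrt(\Delta)$ is chord separated.
\end{proposition}

We first explain how to finish the argument once these are known.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:weak}]
If $\Dcal$ is maximal by inclusion, then $\Delta(\Dcal)$ is a fine zonotopal tiling with vertex set $\Dcal$, by Propositions~\ref{prop:injective} and~\ref{prop:surjective}. Conversely, let $\Delta$ be a fine zonotopal tiling. By Proposition~\ref{prop:converse}, $\Vrt(\Delta)$ is contained in a maximal by inclusion chord separated collection $\Dcal$. Then $\Delta\subset\Delta(\Dcal)$, and both complexes map bijectively onto $\Zon$. So $\Delta=\Delta(\Dcal)$ and $\Vrt(\Delta)=\Dcal$. This proves the bijection in part~(\ref{it:bij}).

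Proposition~\ref{prop:plabic} now gives the assertions about $\Sigma(\Dcal_k)$, and Proposition~\ref{prop:count} gives $|\Dcal_k|=k(n-k)+1$. Part~(\ref{it:size}) follows from
\[\sum_{k=0}^n\bigl(k(n-k)+1\bigr)=\binom{n+1}{3}+n+1=\binom n3+\binom n2+\binom n1+\binom n0.\]
Finally, any chord separated $\Ccal\subset\binom{[n]}{k}$ extends to a maximal by inclusion collection $\Dcal\subset 2^{[n]}$, and then $\Ccal\subset\Dcal_k$. Hence $|\Ccal|\leq k(n-k)+1$, with equality if $\Ccal$ is maximal by inclusion inside $\binom{[n]}{k}$. This completes part~(\ref{it:level}) and proves Theorem~\ref{thm:weak}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:injective}]
Suppose that distinct points $x,y\in|\Delta(\Dcal)|$ have the same image. By Lemma~\ref{lem:radon}, $x-y$ alternates at some $a,b,c,d$. Round $x$ up at $a,c$ and down at $b,d$, and round $y$ the opposite way. We obtain $S,T\in\Dcal$ with $a,c\in S-T$ and $b,d\in T-S$, a contradiction.
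\end{proof}

For $S\in\Dcal$, define a graph $G_S$. Its vertices are the elements $a\notin S$ with $Sa\in\Dcal$, and two vertices $a,b$ are adjacent when $Sab\in\Dcal$. So the edges of $G_S$ correspond to the squares of $\Delta(\Dcal)$ with bottom $S$.

\begin{lemma}\label{lem:chordal}
Let $\Dcal\subset2^{[n]}$ be a maximal by inclusion chord separated collection, and let $S\in\Dcal$.
\begin{enumerate}
\item If $a,b,c$ form a triangle in $G_S$, then $Sabc\in\Dcal$.
\item Every cycle of length at least four in $G_S$ has a chord, that is, an edge of $G_S$ joining two of its non-consecutive vertices.
\end{enumerate}
\end{lemma}

Before proving the lemma, we use it to fill the zonotope.

\begin{proof}[Proof of Proposition~\ref{prop:surjective}]
We add sets of squares of $\Delta(\Dcal)$ modulo $2$. Call such a set \emph{closed} if every edge lies in an even number of its members. The six squares of a cube form a closed set, the \emph{boundary} of the cube. We show that every closed set $\Gamma$ is a sum of boundaries of cubes of $\Delta(\Dcal)$.

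Among the bottoms of the squares in $\Gamma$, let $S$ be one of least size. Every square of $\Gamma$ containing an edge from $S$ to $Sa$ must then have bottom $S$. So the squares of $\Gamma$ with bottom $S$ form a subgraph of $G_S$ with all degrees even, which is a sum of cycles. By Lemma~\ref{lem:chordal}(2), it is a sum of triangles of $G_S$. By Lemma~\ref{lem:chordal}(1), each of these triangles spans a cube of $\Delta(\Dcal)$. The boundary of that cube consists of the three squares given by the sides of the triangle and three squares whose bottoms have size $|S|+1$. Adding these boundaries to $\Gamma$ therefore removes all squares with bottom $S$, and otherwise changes only squares with larger bottoms. The new set is again closed. Treating the bottoms in order of increasing size, we arrive at the empty set, as required.

By maximality, $\Dcal$ contains all cyclic intervals, so $\Delta(\Dcal)$ contains the boundary squares $F_{ab}$. They form a closed set, because each edge of $\Zon$ lies in two facets. Write this set as the sum of the boundaries of cubes $Q_1,\dots,Q_m$ of $\Delta(\Dcal)$. A generic ray from a generic point $p\in\Zon$ crosses $\partial\Zon$ once. Hence it crosses the boundary of some $\pi(Q_i)$ an odd number of times, which means that $p\in\pi(Q_i)$. So the closed set $\bigcup_i\pi(Q_i)$ is dense in $\Zon$, and equals $\Zon$.
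\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chordal}]
By maximality, a set belongs to $\Dcal$ as soon as it is chord separated from every $R\in\Dcal$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $p,q\in Y-R$ and $u,w\in R-Y$ witness that $Y$ and $R$ are not chord separated, then they witness the same for every subset of $Y$ containing $p$ and $q$.
\end{itemize}
Any two elements of $Sabc$ lie in one of the sets $Sab,Sac,Sbc\in\Dcal$, so $(*)$ proves part~(1).

For part~(2), let $A$ be the vertex set of the cycle, drawn on the circle. No two edges $ac$ and $bd$ of $G_S$ cross, since $Sac$ and $Sbd$ are chord separated. If an edge of the cycle had elements of $A$ on both sides, then the rest of the cycle would cross it. So the edges of the cycle are precisely the sides of the convex polygon with vertex set $A$. Call the sets $R\cap A$, for $R\in\Dcal$, \emph{traces}. They are pairwise chord separated.

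\begin{claim}
The polygon has a diagonal $pq$ such that $\{p,q\}$ is chord separated from every trace.
\end{claim}

If every trace is a cyclic interval of $A$, then any diagonal will do. Otherwise, among the traces that are not cyclic intervals of $A$, let $T$ be the lexicographically smallest, that is, the one minimizing $\sum_{i\in T}2^{-i}$. Choose $p<q$ in $T$ such that $(p,q)$ meets $A$ but not $T$. Then $pq$ is a diagonal, for otherwise $T=\{p,q\}$ would be a cyclic interval of $A$.

Suppose that a trace $T'$ is not chord separated from $\{p,q\}$. Then $T'$ is not a cyclic interval of $A$, it misses $p$ and $q$, and it contains some $u\in(p,q)$. Every element $w<p$ of $T'$ lies in $T$, since otherwise $w,u\in T'-T$ and $p,q\in T-T'$ would violate chord separation. As $p\in T-T'$, the trace $T'$ is lexicographically smaller than $T$. This contradiction proves the Claim.

It remains to show that $Spq\in\Dcal$ for this diagonal. Suppose that some $R\in\Dcal$ is not chord separated from $Spq$. Since $Sp,Sq\in\Dcal$, observation $(*)$ shows that the two witnesses in $Spq-R$ are $p$ and $q$. So $p,q\notin R$, and there are $u,w\in R-S$ on opposite sides of $pq$.

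If $u\notin A$, let $aa'$ be the side of the polygon with $u\in(a,a')$. Then $w\in(a',a)$. Since $Saa'\in\Dcal$ is chord separated from $R$, one of $a,a'$ lies in $R$. This element is neither $p$ nor $q$, so it is on the same side of $pq$ as $u$, and we replace $u$ by it. After doing the same for $w$, we have $u,w\in R\cap A$. Thus the trace $R\cap A$ is not chord separated from $\{p,q\}$, contrary to the Claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
For $t\in\R_{>0}^n$, put
\[tw:=(t_1w_1,\dots,t_nw_n),\qquad \pi_t(w):=\pi(tw),\qquad \Zon_t:=\pi_t([0,1]^n).\]
By Lemma~\ref{lem:radon}(2), two sets that are not chord separated have the same image under some $\pi_t$. So it suffices to show that every $\pi_t$ is injective on $|\Delta|$.

Fix $x\in|\Delta|$. Near $x$, the hypercube coincides with $x+B$ for a convex cone $B$, and $|\Delta|$ coincides with $x+C$ for a union $C$ of faces of $B$. Near the respective images of $x$, the zonotopes $\Zon$ and $\Zon_t$ coincide with $\pi(x)+\pi(B)$ and $\pi_t(x)+\pi_t(B)$. Since $\Delta$ is a tiling, $\pi$ maps $C$ homeomorphically onto $\pi(B)$. Whether a vector lies in $B$ or in $C$ depends only on the signs of its coordinates, so $tB=B$ and $tC=C$. Therefore $\pi_t$ maps $C$ homeomorphically onto $\pi(B)=\pi_t(B)$.

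Thus $\pi_t:|\Delta|\to\Zon_t$ is a local homeomorphism. Since $|\Delta|$ is compact, it is a covering map. Since $|\Delta|$ is connected and $\Zon_t$ is convex, it is a bijection.
\end{proof}

All three propositions are now proved, and with them Theorem~\ref{thm:main}.

\end{document}
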